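\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\re}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Gaps for typical periodic twisting]{Infinitely Many Spectral Gaps for Typical Waveguides with Periodic Twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet Laplacian in the tube swept by a bounded planar domain $\omega$ which rotates about a straight axis with a smooth $2\pi$-periodic angular velocity $\beta$. We prove that for a Baire-typical pair $(\omega,\beta)$ the spectrum has infinitely many gaps. Thus the Bethe--Sommerfeld property fails for twisted waveguides, even if the twisting is arbitrarily weak. For the same pairs all Bloch eigenvalues are simple, the spectrum is purely absolutely continuous, and the effective masses at all gap edges are finite. The cross sections are components of superlevel sets of continuous functions, and need not be smooth. To open a gap near a high energy $\lambda$, we place a Lorentz gas of holes along $\partial\omega$, so that only $\eps\lambda$ Bloch waves propagate, and then stop each of these waves by a tuned thin tube.
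\end{abstract}

\maketitle

\section{Introduction}

A twisted waveguide is obtained by moving a fixed bounded domain $\omega\subset\re^2$ along a straight axis while rotating it by an angle $\theta(z)$. We write $(x,z)\in\re^2\times\re$, $\partial_\varphi=x_1\partial_2-x_2\partial_1$, and $\beta=\theta'$. In coordinates rotating with $\omega$, the Dirichlet Laplacian of the tube becomes the operator $H_{\omega,\beta}$ in ${\rm L}^2(\omega\times\re)$ with quadratic form
$$
\int_{\omega\times\re}\left(|\nabla_xu|^2+|(\beta\partial_\varphi+\partial_z)u|^2\right)dx\,dz,\qquad u\in{\rm H}^1_0(\omega\times\re).
$$
For constant $\beta$ the spectrum is a half-line \cite{EK}, while for periodic $\beta$ it may have gaps. Raikov \cite{R} found the asymptotics of the eigenvalues which a decaying perturbation of $\beta$ creates near a gap edge, provided that the edge is {\em regular}. His discussion leaves three questions on the periodic operator itself. Can the number of gaps be infinite? Are the edges generically regular? Is the spectrum absolutely continuous? In this article we answer all three for typical waveguides.

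The first question is the Bethe--Sommerfeld problem. In $\re^d$, $d\geq2$, a Schr\"odinger operator with a smooth periodic potential has finitely many gaps \cite{P}. Borisov \cite{B}, improving a result of Beeken, proved the same in a strip with a sufficiently short period. Finiteness has also been expected in tubes, since the bands of different transverse modes should overlap at high energy \cite{E}. The constructions of gaps in twisted tubes known to us, for example \cite{BP,MV}, produce finitely many gaps at a time, in the lower part of the spectrum. We show that typically there are infinitely many.

For Schr\"odinger operators in $\re^d$, the second question was answered by Klopp and Ralston \cite{KR} and by Tao and Yang \cite{TY}. They perturb by arbitrary periodic potentials. A twisted tube offers only a planar domain and a function of one variable, so these results do not apply to it. As to the third question, absolute continuity is known for odd $\beta$ \cite{F}, and at bounded energies in thin tubes \cite{BDE}.

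Section \ref{s2} contains the statement of the results and comments on them. Section \ref{s3} contains the proofs, except for a proposition on classical billiards which is proved in the Appendix.

\section{Main Results}\label{s2}

\subsection{Band functions}
Put $\T=\re/2\pi{\mathbb Z}$, and fix an open disc $D\subset\re^2$ centred at the origin. A {\em pair} $p=(\omega,\beta)$ consists of a non-empty open set $\omega\subset D$ and a real function $\beta\in C^\infty(\T)$. It is {\em connected} if $\omega$ is connected, and {\em smooth} if $\overline\omega\subset D$ is a manifold with $C^\infty$ boundary and interior $\omega$. The operator $H_p=H_{\omega,\beta}$ is unitarily equivalent to the direct integral over $k\in\re/{\mathbb Z}$ of the operators $h_p(k)$ with forms
$$
q_k[u]=\int_{\omega\times\T}\left(|\nabla_xu|^2+|(\beta\partial_\varphi+\partial_z+ik)u|^2\right)dx\,dz,\qquad u\in{\rm H}^1_0(\omega\times\T).
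$$
Their eigenvalues $E_1(k)\leq E_2(k)\leq\dots$ are even and $1$-periodic in $k$, and can be rearranged into real-analytic branches \cite{K}. The union of their ranges is $\sigma(H_p)$. As in \cite[Definition 2.1]{R}, a gap edge is {\em regular} if exactly one function $E_\ell$ attains it, at finitely many points of $\re/{\mathbb Z}$, and $E_\ell''\neq0$ at each of them.

\begin{defi}
A pair is $L$-regular if for every $\ell\leq L$ the eigenvalue $E_\ell(k)$ is simple for all real $k$, and $E_\ell'$, $E_\ell''$, $E_\ell'''$ have no common real zero.
\end{defi}

\subsection{Statement of main results}
Let ${\mathcal F}$ be the set of real continuous functions on $\overline D$ which are negative on $\partial D$, with the uniform topology. Then ${\mathcal F}\times C^\infty(\T)$ is a Baire space.

\begin{theorem}\label{th1}
There is a dense $G_\delta$ subset of ${\mathcal F}\times C^\infty(\T)$ such that for each $(f,\beta)$ in it, and each connected component $\omega$ of $\{f>0\}$, the following holds.\\
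{\rm (i)} The spectrum of $H_{\omega,\beta}$ has infinitely many gaps.\\
{\rm (ii)} The pair $(\omega,\beta)$ is $L$-regular for every $L$. In particular, the spectrum is purely absolutely continuous, and every gap edge is regular.
\end{theorem}

\begin{cor}\label{c1}
Let $(\omega_0,\beta_0)$ be a smooth connected pair, and let $U$ be a neighbourhood of $\partial\omega_0$. Then {\rm (i)} and {\rm (ii)} hold for some domain $\omega$ with $\omega\setminus U=\omega_0\setminus U$ and some $\beta$ arbitrarily close to $\beta_0$ in $C^\infty(\T)$.
\end{cor}

Both statements follow from a result on smooth waveguides.

\begin{theorem}\label{th2}
Let $(\omega,\beta)$ be a smooth connected pair, let $U\subset D$ be an open neighbourhood of $\partial\omega$, and let $L\in{\mathbb N}$. There is a smooth connected $L$-regular pair $p'=(\omega',\beta')$ such that $\omega'$ coincides with $\omega$ outside a compact subset of $U$, $\beta'$ is arbitrarily close to $\beta$ in $C^\infty(\T)$, and $(L,\infty)\not\subset\sigma(H_{p'})$.
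\end{theorem}

\subsection{Comments on the main results}
In Corollary \ref{c1} one may start from a straight round tube. Note that we control all bands and all edges, and not only the gaps which we construct. On the other hand, the cross sections in Theorem \ref{th1} are rough. We do not decide whether a single {\em smooth} cross section can have infinitely many gaps, nor whether the spectrum is absolutely continuous for {\em every} pair.

At energy $\lambda$, up to $C\lambda$ Bloch waves may propagate. Each can be stopped by attaching a resonant tube whose section has area of order $1/\lambda$. Done directly, this requires an area of order one for each gap, which is too much for infinitely many gaps. We therefore first make the classical drift along the axis small, which reduces the number of waves to $\eps\lambda$. This step uses that $\beta$ is not constant.

Several ingredients have precedents. The link between classical drift and band velocities is due to Asch and Knauf \cite{AK}; see \cite{BMPZ} for its use in counting modes. The Appendix adapts the Boltzmann--Grad argument of Gallavotti \cite{G}; see also \cite{S}. Gaps are opened by attached resonators in \cite{SA}, and by avoided crossings in \cite{BP}. Lemma \ref{l1} is a version of the capacity asymptotics of \cite{CF,C}. The last step in the proof of Lemma \ref{l2} uses the current identity of Tao and Yang \cite{TY}.

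\section{Proof of the Main Results}\label{s3}

\subsection{Auxiliary results}
Give $\re^2\times\T$ the metric in which $\partial_1,\partial_2,\beta\partial_\varphi+\partial_z$ are orthonormal. It is the Euclidean metric written in rotating coordinates. Its volume element is $dx\,dz$, and the length of $\partial_z$ is
$$
w_\beta(x,z)=\left(1+|x|^2\beta(z)^2\right)^{1/2}.
$$
If $h_p(k)\psi=E\psi$, then $e^{ikz}\psi$ solves the Helmholtz equation in the tube, and hence is real-analytic in Euclidean coordinates.

The form $q_k$ extends holomorphically in $k$ and $\beta$. By the Poincar\'e inequality in $D$, it is coercive for $k$ in a fixed complex neighbourhood ${\mathcal K}$ of $[-1,1]$. Let $R_p(k)$ be $h_p(k)^{-1}$, extended by zero to ${\rm L}^2(D\times\T)$. We write $p_n\to p$ if $\beta_n\to\beta$ in $C^\infty(\T)$ and $R_{p_n}\to R_p$ in norm, uniformly on ${\mathcal K}$. Closeness of pairs always refers to this convergence. The set of $L$-regular pairs is open, and so is the set of pairs with $\lambda\notin\sigma(H_p)$.

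We shall use the following criterion. If $p$ is smooth and $\beta_n\to\beta$, then $p_n\to p$ provided that
\begin{equation}\label{mosco}
|\omega_n\setminus\omega|\to0,\quad\text{and each compact subset of $\omega$ is eventually in $\omega_n$}.
\end{equation}
Indeed, let $f_n\rightharpoonup f$ and $k_n\to k$. Then $R_{p_n}(k_n)f_n$ is bounded in ${\rm H}^1_0(D\times\T)$. Any weak limit vanishes outside $\omega\times\T$ and solves the limit equation, so it equals $R_p(k)f$. Rellich's theorem gives strong convergence in ${\rm L}^2$, and the claim follows. The same proof applies to sections $\omega_n$ which depend on $z$.

Next, let $E$ be an eigenvalue of $h_p(k_0)$ of multiplicity $m$, with $k_0$ real. Let $\Phi$ be an isometry from ${\mathbb C}^m$ onto the eigenspace. For $k$ near $k_0$ and $R$ near $R_p$, let $P$ be the Riesz projection of $R(k)$ for the eigenvalues near $1/E$, and put
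$$
\Psi=P\Phi(\Phi^*P\Phi)^{-1/2},\quad \widetilde\Psi=(\Phi^*P\Phi)^{-1/2}\Phi^*P,\quad M(k)=(\widetilde\Psi R(k)\Psi)^{-1}.
$$
Let $\psi_a$ be the columns of $\Psi$, let $\widetilde\psi_a$ be the kernels of the rows of $\widetilde\Psi$, and set $\rho_{ab}=\widetilde\psi_a\psi_b\in{\rm L}^1$. All these objects depend holomorphically on $k$ and $R$. For real $k$ and $\beta$ we have $\widetilde\psi_a=\overline{\psi_a}$, and $M(k)$ is a Hermitian matrix whose eigenvalues are the Bloch eigenvalues near $E$.

\begin{lemma}\label{l1}
Let $p=(\omega,\beta)$ be a smooth pair for which $M$ is defined. Let $x_0\in\omega$, $p_\eps=(\omega\setminus\overline{B(x_0,\eps)},\beta)$, and $\delta=2\pi/|\ln\eps|$. As $\eps\downarrow0$, uniformly for complex $k$ near $k_0$, the matrix $M_\eps(k)$ of $p_\eps$ is similar to
$$
M(k)+\delta B(k)+o(\delta),\qquad B(k):=\int_\T\rho(x_0,z;k)\,w_\beta(x_0,z)\,dz.
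$$
\end{lemma}

\begin{proof}
Let $\varrho$ be the distance to the curve $\Gamma=\{x_0\}\times\T$. The hole contains $\{\varrho\leq c\eps\}$ and lies in $\{\varrho\leq\eps\}$. For small fixed $\varrho_0$ put $\chi=\min\{1,\ln_+(\varrho_0/\varrho)/\ln(\varrho_0/\eps)\}$. Interior ${\rm H}^2$ estimates give $\|\chi Rf\|^2_{{\rm H}^1}\leq C\delta\|f\|^2$, and the same holds for $R^*$. Put $v=(R-R_\eps)f$. It is $q_k$-orthogonal to functions vanishing on the hole. Hence $\|v\|_{{\rm H}^1}\leq C\|\chi Rf\|_{{\rm H}^1}$ and $\langle v,g\rangle=q_k(v,\chi R^*g)$. It follows that $\|R-R_\eps\|\leq C\delta$.

Now let $k$ be real and $u=Rf$ smooth. Then $\langle v,f\rangle=q_k[v]$, and $v$ minimizes $q_k$ among the functions equal to $u$ on the hole. Thus
$$
q_k[v]\leq q_k[\chi u]=\delta\int_\Gamma|u|^2ds+o(\delta).
$$
For the converse use $q_k[v]\geq\|\nabla|v|\|^2$ and, along the normals to $\Gamma$,
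$$
\int_{c\eps}^{\varrho_0}\big|\partial_\varrho|v|\big|^2\varrho\,d\varrho\geq\frac{\big(|u(c\eps)|-|v(\varrho_0)|\big)^2}{\ln(\varrho_0/c\eps)}.
$$
The trace of $v$ on $\{\varrho=\varrho_0\}$ tends to zero, and the Jacobian of the normal coordinates is $\varrho(1+O(\varrho_0))$. Letting $\eps\to0$ and then $\varrho_0\to0$, we obtain the matching lower bound.

Since $R\Psi=\Psi M^{-1}$, polarization gives
$$
\widetilde\Psi(R-R_\eps)\Psi=\delta M^{-1}BM^{-1}+o(\delta)
$$
for real $k$. By Vitali's theorem this holds uniformly for complex $k$. Finally, $C_\eps:=\widetilde\Psi\Psi_\eps\to I$ and $\widetilde\Psi(R-R_\eps)\Psi_\eps=M^{-1}C_\eps-C_\eps M_\eps^{-1}$. Therefore $C_\eps M_\eps C_\eps^{-1}=M+\delta B+o(\delta)$.
\end{proof}

\subsection{Removal of degeneracies}
Fix $\ell$. The {\em type} of a real point $k_0$ is $(m,j)$, where $m$ is the multiplicity of $E_\ell(k_0)$, and $j\leq\infty$ is the order of vanishing at $k_0$ of
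$$
G:=M^\circ\quad(m\geq2),\qquad G:=\partial_kM\quad(m=1).
$$
Here $M^\circ$ is the traceless part of $M$. With the lexicographic order, types are well ordered, and the type is upper semicontinuous in $(k_0,p)$. A pair is $L$-regular exactly when all types for $\ell\leq L$ are at most $(1,2)$.

Suppose that $1\leq j<\infty$, and choose an entry of $G$ which vanishes to order exactly $j$. For $R$ near $R_p$, its $(j-1)$-st derivative has a unique zero $k_*$ near $k_0$, and $k_*$ is holomorphic in $R$. This is the only point near $k_0$ at which a nearby pair can have type $(m,j)$. If $j=\infty$, put $k_*=k_0$.

\begin{lemma}\label{l2}
Let $p$ be smooth and connected, let $O\subset\omega$ be open and non-empty, and let $k_0$ have type $(m,j)>(1,2)$. Then, changing $\beta$ and removing at most one disc from $O$, one can obtain pairs arbitrarily close to $p$ for which $k_*$ is not a point of type $(m,j)$.
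\end{lemma}

\begin{proof}
Assume the contrary. Then $G$ vanishes to order $j$ at the real point $k_*$ for all such pairs close to $p$.

{\em Step 1: an integral identity.} Apply Lemma \ref{l1} to $(\omega,\beta')$, with $\beta'$ near $\beta$ and $x_0\in O$. Let $k_*$ and $k_\eps$ be the distinguished points without and with the hole, so that $k_\eps\to k_*$.

If $m\geq2$, then $M_\eps(k_\eps)$ is scalar, and so $M^\circ(k_\eps)+\delta B^\circ(k_*)=o(\delta)$. For $j<\infty$ this shows that $B^\circ(k_*)$ is a multiple of $N:=\partial_k^jM^\circ(k_*)\neq0$. For $j=\infty$ it gives $B^\circ(k_*)=0$, and we let $N$ be a fixed non-scalar Hermitian matrix. In both cases put $F=[\rho(k_*),N]$.

If $m=1$, then $M^{(i)}(k_\eps)+\delta B^{(i)}(k_*)=o(\delta)$ for $1\leq i\leq j$. For $j<\infty$, the equation with $i=j$ gives $k_\eps-k_*=O(\delta)$. As $j\geq3$, we get $M^{(i)}(k_\eps)=O(\delta^2)$ for $i=1,2$, and hence $B'(k_*)=B''(k_*)=0$. For $j=\infty$ this is immediate. Put $F=(\partial_k\rho,\partial_k^2\rho)(k_*)$.

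In all cases $F$ is an ${\rm L}^1$-valued holomorphic function of $R$, and
\begin{equation}\label{id}
\int_\T F_{\beta'}(x,z)\,w_{\beta'}(x,z)\,dz=0,\qquad x\in O,
\end{equation}
for all $\beta'$ close to $\beta$ in $C^\infty(\T)$.

{\em Step 2: localization in $z$.} For real $a\in C^\infty(\T)$ take
$$
\beta'=\beta+s\,\frac{d}{dz}\Big(\frac{a(z)\sin nz}{n}\Big).
$$
The corresponding resolvent differs from $R_p$ by $O(|s|)$, uniformly in $n$. So the left side of \eqref{id} is holomorphic in a disc $|s|<s_0$ independent of $n$. It vanishes for small real $s$, and hence in the whole disc.

Fix a real $s$ and let $n\to\infty$. Rotate each section by the angle $sa(z)n^{-1}\sin nz$, in the appropriate direction. This restores the twisting $\beta$, and changes the sections only within $O(1/n)$ of $\partial\omega$. The rotations tend strongly to the identity, and $R_p$ is compact. By \eqref{mosco} the resolvents converge to $R_p$ in norm, and so $F_{\beta'}\to F_\beta$ in ${\rm L}^1$. In contrast, $w_{\beta'}$ converges weak-$*$ to
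$$
\frac1{2\pi}\int_0^{2\pi}\left(1+|x|^2(\beta+sa\cos\phi)^2\right)^{1/2}d\phi.
$$
Pass to the limit in \eqref{id} and differentiate twice at $s=0$. We get $\int_\T F_\beta\,a^2|x|^2w_\beta^{-3}dz=0$ for every $a$. Therefore $F_\beta=0$ on $O\times\T$.

{\em Step 3: $m\geq2$.} The matrix $(\overline{\psi_a}\psi_b)$ commutes with the non-scalar Hermitian matrix $N$. So at each point of $O\times\T$ the vector $(\overline{\psi_a})$ lies in an eigenspace of $N$. Then a non-trivial combination of the $\psi_a$ vanishes on a set of positive measure. This contradicts analyticity, because the tube is connected.

{\em Step 4: $m=1$.} Put $u=e^{ikz}\psi_1$, and let dots denote $k$-derivatives at $k_0$. Since $\dot E=\ddot E=0$, the functions $u,\dot u,\ddot u$ solve the same Helmholtz equation. They are smooth up to the boundary. By analyticity $F_\beta=0$ everywhere, that is,
$$
{\rm Re}\,\dot u\overline u=0,\qquad|\dot u|^2=-{\rm Re}\,\ddot u\overline u.
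$$
Thus $\dot u=i(z+\gamma)u$ on $\{u\neq0\}$, with $\gamma$ real and periodic. The current $J={\rm Im}\,\overline u\nabla u$ is periodic and divergence free, and $2\int J\cdot\nabla z=\partial_kE$. All integrals here are over one period. Hence
$$
{\rm div}\,\dot J=0,\quad\int\dot J\cdot\nabla z=0,\quad\dot J=|u|^2\nabla(z+\gamma),\quad|\dot J|\leq C|u|^{1/2}.
$$
Test the first equation with $\gamma_A\,\phi(|u|/\eps)$. Here $\gamma_A$ is $\gamma$ truncated at $\pm A$, and $\phi$ increases from $0$ to $1$ on $[1,2]$. Testing the Helmholtz equation with $u\min\{1,2\eps/|u|\}$ gives $\int_{|u|<2\eps}|\nabla u|^2\leq C\eps$. So the term containing $\phi'$ is at most $CA\,|\{\eps<|u|<2\eps\}|^{1/2}$, which tends to zero. We conclude that
$$
\int_{|\gamma|<A}|u|^2|\nabla(z+\gamma)|^2=\int_{|\gamma|<A}\dot J\cdot\nabla z.
$$
The right side tends to zero as $A\to\infty$. Thus $\dot u=icu$ with a constant $c$ on an open set, and hence everywhere. This contradicts the periodicity of $\gamma$.
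\end{proof}

\begin{pr}\label{p1}
Let $p$ be smooth and connected, and let $O\subset\omega$ be open and non-empty. For every $L$ there are smooth connected $L$-regular pairs arbitrarily close to $p$, obtained by changing $\beta$ and removing finitely many discs from $O$.
\end{pr}

\begin{proof}
Fix $\ell$, and suppose that the maximal type $(m,j)$ on $\re/{\mathbb Z}$ exceeds $(1,2)$. Small perturbations do not increase the maximal type. If $j<\infty$, it is attained at finitely many points, and Lemma \ref{l2} removes them one at a time. If $j=\infty$, the set where it is attained is open and closed, both for $p$ and for nearby pairs. So it is enough to apply the lemma at one point. In either case the maximal type decreases, and after finitely many steps it is at most $(1,2)$. This property is open, so we may treat $\ell=1,\dots,L$ in turn.
\end{proof}

\subsection{Counting the propagating waves}
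Put
$$
\N(\lambda)=\sum_{0<k<1/2}\dim\ker(h_p(k)-\lambda).
$$
Call $\lambda$ {\em transversal} if it is not an eigenvalue for $k=0,1/2$, and if $\partial_kM$ is positive or negative definite at each real $k$ for which it is an eigenvalue. The analytic branches show that all but countably many $\lambda$ are transversal. Under small changes of $p$ and of a transversal $\lambda$, the eigenvalues of $M$ remain strictly monotone. So transversality and the number $\N(\lambda)$ are preserved. If $\lambda$ is transversal and $\N(\lambda)=0$, then $\lambda\notin\sigma(H_p)$.

Let $p$ be smooth. Let $\mu$ be the normalized Liouville measure on the unit tangent bundle $\Sigma$ of $\omega\times\T$, and let $\Phi^t$ be the billiard flow. Write $v_z=dz(v)$ for the axial velocity. We define the {\em drift} by
$$
d(p)=\inf_{T>0}\int_\Sigma|A_T|\,d\mu,\qquad A_T=\frac1T\int_0^Tv_z\circ\Phi^t\,dt.
$$

\begin{lemma}\label{l3}
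If $\eps>|\omega|\,d(p)$, there are arbitrarily large transversal $\lambda$ with $\N(\lambda)\leq\eps\lambda$.
\end{lemma}

\begin{proof}
Fix $k$ and an orthonormal eigenbasis $\psi_\ell$ which follows the analytic branches. For $a\in C_0^\infty(\Sigma)$ let $\mu_\ell(a)=\langle{\rm Op}(a)\psi_\ell,\psi_\ell\rangle$, with semiclassical parameter $E_\ell^{-1/2}$. We use the two standard inputs of quantum ergodicity for billiards \cite{GL,ZZ}. Neither requires ergodicity.

(W) The number of eigenvalues below $\Lambda$ is $(3\pi)^{-1}|\omega|\Lambda^{3/2}(1+o(1))$, and $N^{-1}\sum_{\ell\leq N}\mu_\ell(a)\to\int a\,d\mu$.

(E) Let $\Sigma_t$ be the set of points whose trajectory up to time $t$ has finitely many reflections, all transversal, and ends in the interior. It is open and has full measure. If $a\in C_0^\infty(\Sigma_t)$, then $\mu_\ell(a\circ\Phi^{-t})-\mu_\ell(a)\to0$.

The quasimomentum does not affect these facts. It is a lower order term in (W), and (E) is a local propagation statement for the Dirichlet solutions $e^{ikz}\psi_\ell$ of the Helmholtz equation.

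Let $s_\ell$ be the sign of $E_\ell'(k)$. By (W) and G\aa rding's inequality, every limit point of $N^{-1}\sum_{\ell\leq N}s_\ell\mu_\ell$ has the form $f\mu$ with $|f|\leq1$. By (E), $f$ is invariant under the flow. Moreover,
$$
E_\ell'=2\,{\rm Re}\,\langle(k-i\beta\partial_\varphi-i\partial_z)\psi_\ell,\psi_\ell\rangle.
$$
So $|E_\ell'|\leq2E_\ell^{1/2}$, and for $\chi\in C_0^\infty(\omega)$,
$$
\big|\tfrac12E_\ell^{-1/2}E_\ell'-\mu_\ell(\chi v_z)\big|\leq\|(1-\chi)\psi_\ell\|+o(1).
$$
By (W), the average of the right side is small if $\chi$ is close to $1$ in ${\rm L}^2(\omega)$. Hence every limit point of $N^{-1}\sum_{\ell\leq N}\frac12E_\ell^{-1/2}|E_\ell'|$ has the form $\int fv_z\,d\mu=\int fA_T\,d\mu$, and is at most $d(p)$. The area formula and Fatou's lemma now give
$$
\int_0^\Lambda\N(\lambda)\,d\lambda=\int_0^{1/2}\sum_{E_\ell(k)\leq\Lambda}|E_\ell'(k)|\,dk\leq\frac{|\omega|}{3\pi}\big(d(p)+o(1)\big)\Lambda^2.
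$$
This implies the lemma.
\end{proof}

\begin{pr}\label{p2}
Let $(\omega,\beta)$ be smooth and connected, with $\beta$ a non-constant trigonometric polynomial. Let $U$ be an open neighbourhood of $\partial\omega$, and let $\eps>0$. By removing finitely many disjoint closed discs from $\omega\cap U$, one can obtain a domain $\omega'$ with $|\omega'|\,d(\omega',\beta)<\eps$.
\end{pr}

The proof is given in the Appendix.

\subsection{Tuned thin tubes}
\begin{lemma}\label{l4}
For every $K$ there are $\lambda_0$ and $C_0$ with the following property. Let $\|\beta\|_{C^1}\leq K$, $x_0\in D$, $\lambda\geq\lambda_0$, and $\kappa\in(0,1/2)$. There is $r\leq C_0\lambda^{-1/2}$ such that, for the cross section $B(x_0,r)$, the number $\lambda$ is a Bloch eigenvalue exactly at $k=\pm\kappa$ modulo $1$. This eigenvalue is simple, and its slope at $\kappa$ is non-zero and can be given either sign.
\end{lemma}

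\begin{proof}
Put $x=x_0+ry$ and $g(z)=\beta(z)x_0^\perp$, where $x^\perp=(-x_2,x_1)$. On $B(0,1)\times\T$ we have
$$
r^2h(k)=-\Delta_y-\big(r\partial_z+irk+(g+r\beta y^\perp)\cdot\nabla_y\big)^2.
$$
Freezing the coefficients leads to the Dirichlet operator $A(g,\zeta)=-\Delta_y-(i\zeta+g\cdot\nabla_y)^2$ in the unit disc. Conjugation by $\exp(-i\zeta g\cdot y/(1+|g|^2))$ shows that its eigenvalues are
$$
\frac{\zeta^2}{1+|g|^2}+\lambda_j(g),\qquad\zeta\in{\mathbb C},
$$
where $\lambda_1(g)<\lambda_2(g)\leq\dots$ are those of $A(g,0)$. Choose $c>0$ with $\lambda_2-\lambda_1\geq4c$ for all admissible $g$. Put $e_0=\min_z\lambda_1(g(z))$. For $0\leq e\leq e_0+c$ define $\sigma(z)>0$ by
$$
\sigma^2=(1+|g|^2)\big(\tfrac12(\lambda_1+\lambda_2)-e\big).
$$
Then $A(g,s+i\sigma)-e$ is invertible for all real $s$. It is uniformly coercive for large $|s|$. Use the Fourier transform in $z$ and a partition of unity at scale $r^{1/2}$. The errors tend to zero from ${\rm H}^1_0$ to ${\rm H}^{-1}$, in the norms built with $\nabla_y$ and $r\partial_z$. So for $r\leq r_0(K)$ the operator $r^2h(k)-e$, with $rk$ replaced by $s+i\sigma(z)$, is invertible for every real $s$. Conjugation by a periodic function of $z$ replaces $\sigma$ by its mean $\overline\sigma$. Thus $r^2h(k)-e$ is invertible on the line ${\rm Im}\,k=\overline\sigma/r$, and by duality on ${\rm Im}\,k=-\overline\sigma/r$.

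By the operator Rouch\'e theorem \cite{GS}, the number of characteristic values $k$ between these lines, counted modulo $1$ and with algebraic multiplicity, is invariant under deformation. Deform $e$ to $0$, and then $\beta$ to $0$. We find that this number is two. The characteristic values are symmetric under $k\mapsto-k$ and $k\mapsto\overline k$. At $0$ and $1/2$ they have even multiplicity, since $\det(M(k)-E)$ is even about these points. Hence they are $\pm k(E)$, where $E=e/r^2$. The function $\Delta(E)=\cos2\pi k(E)$ is real and continuous.

Take trial functions $e^{-i\kappa z}\phi(y)a(r^{-1/2}(z-z_0))$, where $z_0$ minimizes $\lambda_1(g(z))$ and $\phi$ is the ground state there. They give $r^2E_2(\kappa)\leq e_0+c$ for small $r$. Therefore $E_1(\kappa)<E_2(\kappa)$ are consecutive solutions of $\Delta(E)=\cos2\pi\kappa$. Both are simple eigenvalues with non-zero slopes, because $\kappa$ has algebraic multiplicity one. Differentiating $\Delta(E_j(k))=\cos2\pi k$ gives $\Delta'(E_j)E_j'(\kappa)<0$. At consecutive simple solutions $\Delta'$ has opposite signs, and so the two slopes have opposite signs.

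This holds for all $r\leq r_0$, so by continuity the two signs do not depend on $r$. Finally, $\lambda_1(0)\leq r^2E_j(\kappa)\leq C$ for $j=1,2$. Hence, for either $j$, the equation $E_j(\kappa)=\lambda$ has a solution $r\leq C_0\lambda^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We may assume that $\beta$ is a non-constant trigonometric polynomial. Take $K>\|\beta\|_{C^1}$. Choose a closed square $Q\subset U\setminus\overline\omega$ which can be joined to $\partial\omega$ within $U\setminus\overline\omega$. Put $\eps=|Q|/(20C_0^2)$.

Remove discs as in Proposition \ref{p2}. Lemma \ref{l3} then gives an arbitrarily large transversal $\lambda>\max\{L,\lambda_0\}$ with $\N(\lambda)\leq\eps\lambda$. The square $Q$ contains a square grid of mesh $4C_0\lambda^{-1/2}$ with more than $\eps\lambda$ sites, all at distance at least $2C_0\lambda^{-1/2}$ from $\partial Q$. Enumerate the sites, starting at a corner, so that consecutive ones are neighbours.

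From now on, all changes of $\lambda$ and $\beta$ are as small as we please. We apply Proposition \ref{p1} with $O\Subset\omega\cap U$, and with so many bands that they include the first $L$ and all those which meet $(0,\lambda+1]$. After one application all crossings of the level $\lambda$ are simple, and $\N(\lambda)$ is unchanged.

Suppose that $\kappa\in(0,1/2)$ is a crossing. At the first free site place the disc given by Lemma \ref{l4}, choosing its slope at $\kappa$ opposite in sign to that of the crossing. Let $p_1$ be the resulting disconnected pair. Near $k=\kappa$ its matrix $M$ is $2\times2$ and diagonal. The two entries equal $\lambda$ at $\kappa$, and on an interval $I\ni\kappa$ their derivatives have strictly opposite signs.

Join the new disc to the preceding one by a thin smooth channel. For the first disc, use a channel in $U$ which leads to $\omega$ and avoids the other sites. By \eqref{mosco}, the resulting smooth connected pair is as close to $p_1$ as we wish. Apply Proposition \ref{p1} to it.

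For the new pair, $M_{11}$ and $M_{22}$ are still strictly monotone on $I$, in opposite directions. They meet at a point $\kappa'\in I$, where their value $\lambda'$ is as close to $\lambda$ as we wish. The eigenvalues are simple, so $M_{12}(\kappa')\neq0$. Consequently
$$
\det(M(k)-\lambda')=(M_{11}(k)-\lambda')(M_{22}(k)-\lambda')-|M_{12}(k)|^2<0,\qquad k\in I.
$$
Thus the level $\lambda'$ has no crossing in $I$. In $[0,1/2]\setminus I$, the crossings of $p_1$ are exactly the other old crossings, and they persist. So $\lambda'$ is transversal, and the number of crossings has decreased by one.

There are more sites than crossings. After finitely many steps we obtain a smooth connected $L$-regular pair with a transversal energy above $L$ at which $\N=0$. This energy is not in the spectrum. \qed

\subsection{Proof of Theorem \ref{th1} and Corollary \ref{c1}}
Fix a rational point $x_0\in D$ and $L\in{\mathbb N}$. Let ${\mathcal R}(x_0,L)$ be the set of $(f,\beta)$ such that either $f(x_0)<0$, or $f(x_0)>0$ and the component of $\{f>0\}$ containing $x_0$ gives an $L$-regular pair whose spectrum does not contain $(L,\infty)$. We claim that its interior is dense.

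It suffices to approximate $(f,\beta)$ when $f$ is smooth, $0$ is a regular value of $f$, and $f(x_0)>0$. Let $\omega$ be the component containing $x_0$. Take a thin collar $U$ of $\partial\omega$ on which $|f|<\eps$, and whose closure avoids $x_0$ and the other zeros of $f$. Let $(\omega',\beta')$ be given by Theorem \ref{th2}. Choose $f'\in{\mathcal F}$ equal to $f$ outside $U$ and such that, within $U$, we have $|f'|\leq\eps$, $f'>0$ in $\omega'$, and $f'<0$ outside $\overline{\omega'}$. If $f_n\to f'$ uniformly, the components of $\{f_n>0\}$ containing $x_0$ converge to $\omega'$ in the sense of \eqref{mosco}. The required properties are open, so $(f',\beta')$ is an interior point. This proves the claim.

Intersect these interiors over all $x_0$ and $L$. For $(f,\beta)$ in the intersection, every component is $L$-regular for all $L$ and has arbitrarily large points outside its spectrum. The spectrum is unbounded above, so (i) follows.

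The band functions are simple, analytic and non-constant, so the spectrum is purely absolutely continuous. By simplicity, each edge is attained by one band only, and by analyticity at finitely many points. At an extremum, $E_\ell'$ has a zero of odd order. This order is at most two, and so it equals one. This proves (ii).

For the corollary, take $f_0\in{\mathcal F}$ positive in $\omega_0$ and negative outside $\overline{\omega_0}$. Take $(f,\beta)$ in the dense set close to $(f_0,\beta_0)$. Shrink $U$ to a collar, and let $\omega$ be the component of $\{f>0\}$ which contains $\omega_0\setminus U$. \qed

\appendix
\section{Proof of Proposition \ref{p2}}

For a unit velocity $v$, let $\xi=dx(v)\in\re^2$ be the velocity of the projected curve $x(t)$. For $\nu\in S^1$, let $S_\nu$ be the orthogonal reflection of $v$ in the plane $\xi\cdot\nu=0$. It is the billiard reflection at a hole with normal $\nu$, and it reverses the sign of $\xi\cdot\nu$. These planes are exactly the planes containing $e=\partial_z$.

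Choose a continuous function $c\geq0$ on $\omega$. It is to be positive exactly on a thin open collar of $\partial\omega$ with closure in $U$, and equal to ${\rm dist}(x,\partial\omega)^{-2}$ near $\partial\omega$. Consider the Markov process on $\Sigma$, with initial law $\mu$, which moves freely and jumps from $v$ to $S_\nu v$ at rate $c(x)(\xi\cdot\nu)_-\,d\nu$. Its generator is $X+{\mathcal Q}$, where $X$ generates the free motion and
$$
{\mathcal Q}u=\frac c2\int_{S^1}|\xi\cdot\nu|\,(u\circ S_\nu-u)\,d\nu.
$$
Consider the paths which stay in $\omega\times\T$ during $[0,T]$ and have jumps $(t_i,\nu_i)$. Their probability is given by
\begin{equation}\label{law}
d\mu\;\exp\Big(-2\int_0^Tc|\xi|\,dt\Big)\prod_ic(x(t_i))\,|\xi(t_i)\cdot\nu_i|\,dt_i\,d\nu_i.
\end{equation}
This measure is invariant under time reversal.

{\em Step 1: the process does not reach the wall.} Let $\tau$ be the time at which it does, and let $u={\mathbb E}\,e^{-\tau}$ as a function of the starting point. Then $0\leq u\leq1$ and $u=Xu+{\mathcal Q}u$. For $\phi\in C_0^\infty(\omega)$, multiply by $\phi^2u$ and integrate:
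$$
\int\phi^2u^2\,d\mu+{\mathcal D}=-\int\phi\,(\xi\cdot\nabla\phi)\,u^2\,d\mu,
$$
$$
{\mathcal D}:=\frac14\iint\phi^2c\,|\xi\cdot\nu|\,|u-u\circ S_\nu|^2\,d\nu\,d\mu.
$$
We have $\xi\cdot\nabla\phi=\pi^{-1}\int(\xi\cdot\nu)(\nu\cdot\nabla\phi)\,d\nu$. The substitution $v\mapsto S_\nu v$ gives
$$
\Big|\int_{S^2}(\xi\cdot\nu)\,u^2\,dv\Big|\leq\int_{S^2}|\xi\cdot\nu|\,|u-u\circ S_\nu|\,dv.
$$
By the Cauchy--Schwarz inequality, $\int\phi^2u^2d\mu\leq C\int|\nabla\phi|^2c^{-1}dx$. Let $\phi$ rise from $0$ to $1$ between the distances $\eta$ and $2\eta$ from $\partial\omega$. Then the right side is $O(\eta)$. Hence $u=0$ almost everywhere, and \eqref{law} has total mass one. By time reversal, the process is stationary.

{\em Step 2: the process has no drift.} Let $P_t$ be its semigroup in ${\rm L}^2(\mu)$. Let $f$ be the orthogonal projection of $v_z$ onto the fixed space of $P_t$. By the mean ergodic theorem, the time average $A_T$ of $v_z$ along the process satisfies ${\mathbb E}A_T^2\to\|f\|^2$. We show that $f=0$.

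The reversal $v\mapsto-v$ conjugates $P_t$ to $P_t^*$, and these contractions have the same fixed space. Since $v_z$ is odd, $f$ is odd in $v$. By stationarity, the value of $f$ at any time equals its initial value almost surely. Considering paths with no jump and with one jump, we find that $Xf=0$, and that $f\circ S_\nu=f$ over the collar. So over the collar $f=F(x,z,s)$, where $s=v\cdot\hat e$ and $\hat e=e/|e|$. There, in the sense of distributions,
$$
v\cdot\nabla F+(v\cdot\nabla_v\hat e)\,\partial_sF=0,
$$
where $\nabla_v$ denotes the spatial derivative in the direction $v$. Write $v=s\hat e+(1-s^2)^{1/2}v'$ with $v'\perp e$, and extract the second harmonic in the angle of $v'$. It shows that $\partial_sF=0$ wherever the quadratic form $v'\cdot\nabla_{v'}e$ on $e^\perp$ is not a multiple of $|v'|^2$.

In Euclidean coordinates $(y,z)$ we have $e=(\pm\beta(z)y^\perp,1)$, and so
$$
v'\cdot\nabla_{v'}e=-\beta(z)\beta'(z)\,(y^\perp\cdot v'_y)^2,\qquad v'\perp e.
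$$
Here $\beta'$ is the derivative of $\beta$. This form has rank one on an open set of full measure, because $\beta$ is a non-constant trigonometric polynomial. So over the collar $f$ is independent of $v$. Being odd, it vanishes there. Every line not parallel to the axis reaches the collar, and $Xf=0$. Hence $f=0$.

{\em Step 3: there are no recollisions.} Almost surely $x(t)\neq x(t_i)$ for all $t\neq t_i$. By time reversal it suffices to treat $t<t_i$.

Along a free flight, $x(t)$ is real-analytic. Also $|x(t)|^2$ is a quadratic polynomial, with minimum at some $t_*$. So a double point satisfies $x(t)=x(2t_*-t)$. This equation has isolated solutions unless $\dot x(t_*)=0$. The exceptional lines form a null set, which the stationary process avoids. Therefore $x(t_i)$ is almost surely not a double point of its own flight.

Next, condition on the path before the jump at $t_{i-1}$. Then $x(t_i)$ is an analytic function of $(\nu_{i-1},t_i)$. Its Jacobian is not identically zero, because the outgoing vector $\xi$ traces an ellipse centred at the origin as $\nu_{i-1}$ varies. Thus $x(t_i)$ has an absolutely continuous law, and almost surely it avoids the earlier curve.

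{\em Step 4: passage to holes.} Given $\eps'>0$, choose $T$ with ${\mathbb E}|A_T|<\eps'$. Then choose $\eta$ such that the event ${\mathcal A}$, that ${\rm dist}(x(t),\partial\omega)\geq\eta$ on $[0,T]$, has probability greater than $1-\eps'$. Let $c_\eta\leq c$ be non-negative, continuous, compactly supported in $\omega$, and equal to $c$ at distance at least $\eta/2$ from $\partial\omega$.

Take a Poisson set of intensity $c_\eta/r$. Discard all its points which have another point within distance $3r$. Remove from $\omega$ the closed discs of radius $r$ about the remaining points. For small $r$ these discs are disjoint and lie in $\omega\cap U$. Call the resulting domain $\omega_r$.

Fix a path in ${\mathcal A}$ without recollisions, and put $y_i=x(t_i)-r\nu_i$. For small $r$, the path meets $\overline{B(y_i,r)}$ only at time $t_i$. It is therefore the billiard trajectory in $\omega_r\times\T$, provided that the $y_i$ belong to the Poisson set, and that no other point of this set lies within $r$ of the curve $x([0,T])$ or within $3r$ of some $y_i$. Given the $y_i$, the probability of the last condition has lower limit at least $\exp(-2\int_0^Tc|\xi|\,dt)$ as $r\to0$. The map $(t_i,\nu_i)_i\mapsto(y_i)_i$ is block triangular, with Jacobian $\prod_ir|\xi(t_i)\cdot\nu_i|$. For a fixed initial point, different paths correspond to disjoint events.

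Let $A_T^{(r)}$ be the time average of $v_z$ for the billiard in $\omega_r\times\T$. Mecke's formula for the Poisson set, Fatou's lemma and \eqref{law} yield
$$
\liminf_{r\to0}{\mathbb E}\int_{x\in\omega_r}\big(1-|A_T^{(r)}|\big)\,d\mu\geq{\mathbb E}\big[(1-|A_T|)\,{\bf 1}_{\mathcal A}\big]>1-2\eps'.
$$
So for some $r$ and some realization, $\int_{x\in\omega_r}|A_T^{(r)}|\,d\mu<2\eps'$. This means that $|\omega_r|\,d(\omega_r,\beta)<2\eps'|\omega|$, and $\eps'$ was arbitrary. \qed

\end{document}
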